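\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\setenumerate[0]{label=(\roman*)}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Partitions into distinct parts, monotonicity and ratio limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1956, Bateman and Erd\H{o}s determined the sets $A$ for which the number of partitions of $n$ with parts in $A$ is eventually increasing. We take up the corresponding problem for the number $q(n)$ of partitions into distinct parts from $A$, where the classical results give only sufficient conditions. Assuming only weak lower bounds on the growth of $A$, we obtain: a necessary and sufficient condition for all differences of $q$ to be eventually positive; an explicit exponent which decides the question for each individual difference, with at most one exception; a necessary and sufficient condition for $q(n+1)/q(n)\to1$, under a growth hypothesis which is sharp up to a constant factor; and a necessary and sufficient condition for the asymptotic formula of Roth and Szekeres.
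\end{abstract}

\section{Introduction}

Once we know that every large integer has a representation of a certain kind, it is natural to ask how regularly the number of representations behaves. For partitions with parts in an infinite set $A$ of positive integers, with repetition allowed, this was answered by Bateman and Erd\H{o}s~\cite{BE}. They showed that the $k^{\textrm{th}}$ difference of the partition function is eventually positive if and only if $A$ still has greatest common divisor $1$ after any $k$ of its elements are deleted. In that case, the ratio of consecutive values of the $k^{\textrm{th}}$ difference tends to $1$.

The problem changes considerably when the parts must be distinct. The obstructions to regularity need no longer come from congruences and, even when they do, it usually takes infinitely many elements to overcome them. The standard result here is that of Roth and Szekeres~\cite{RS} from 1954. Writing $A=\{a_1<a_2<\cdots\}$ and $\|\theta\|$ for the distance from $\theta$ to the nearest integer, they obtained an asymptotic formula and eventual monotonicity under the two assumptions
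\begin{equation}\label{eq:RS}
\lim_{j\to\infty}\frac{\log a_j}{\log j}\ \textrm{ exists and is finite},\qquad
\frac{1}{\log j}\,\inf_{1/(2a_j)<\theta\le1/2}\ \sum_{i\le j}\|a_i\theta\|^2\to\infty.
\end{equation}
Neither assumption is necessary and, as far as we know, no counterpart of the Bateman--Erd\H{o}s criterion has been found for distinct parts, even among sets satisfying the first assumption. In this paper, we give such criteria for a much larger class of sets.

Throughout, $A$ is an infinite set of positive integers and $q(n)=q_A(n)$ is the number of subsets of $A$ with sum $n$. Thus,
\[
F(z):=\prod_{a\in A}(1+z^a)=\sum_{n\ge0}q(n)z^n.
\]
We put $\Delta q(n)=q(n)-q(n-1)$, so that $\Delta^kq(n)$ is the coefficient of $z^n$ in $(1-z)^kF(z)$. We measure the growth of $A$ by
\[
V(x)=\frac{1}{x^2}\sum_{a\in A,\,a\le x}a^2,
\]
which is at least a quarter of the number of elements of $A$ in $(x/2,x]$. The first assumption in~(\ref{eq:RS}) forces $V(x)$ to be at least a fixed power of $x$. Our first two theorems only ask it to outgrow a multiple of $\log\log x$, and they place no upper bound or regularity condition on $A$.

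The sufficiency of the criteria in these two theorems is proved by a single argument in four steps:
\begin{enumerate}
\item We consider the sum of a random subset of $A\cap[1,x]$ and show, by following the peaks of its Fourier transform from scale to scale, that their total mass is within a constant factor of the mass of the central peak.
\item From this, we estimate the number of subsets of $A\cap[1,x]$ with sum $m$, together with its differences, for $m$ in one short window.
\item We split $q(n)$ into counts of this kind and a remainder.
\item We show that the remainder is negligible.
\end{enumerate}
The first step is what makes the criteria sharp, while the last two remove the need for regular growth. Before saying more about them in Section~\ref{sec:overview}, we describe the results.

\subsection{Monotonicity}

For $x\ge1$ and real $\theta$, let
\[
\Psi_x(\theta)=\prod_{a\in A,\,a\le x}\left(\cos^2(\pi a\theta)+\frac{a^2}{x^2}\sin^2(\pi a\theta)\right)^{1/2}.
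\]
This measures how much of an oscillation of frequency $\theta$ survives when the elements of $A$ up to $x$ are available as parts. We define the \emph{damping exponent} $\kappa(A)\in[0,\infty]$ to be the supremum of those $\kappa\ge0$ for which
\[
\Psi_x(\theta)=O\left((x\|\theta\|)^{-\kappa}\right)\quad\textrm{uniformly for $x\ge1$ and $\theta\notin\Z$.}
\]
Our first theorem says that this exponent is the order to which $q$ is monotone.

\begin{thm}\label{thm:monotone}
Suppose that $V(x)/\log\log x\to\infty$ and let $k$ be a positive integer.
\begin{enumerate}
\item If $k<\kappa(A)$, then $\Delta^kq(n)>0$ for all sufficiently large $n$.
\item If $k>\kappa(A)$, then $\Delta^kq(n)<0$ for infinitely many $n$.
\end{enumerate}
In particular, every difference of $q$ is eventually positive if and only if $\kappa(A)=\infty$.
\end{thm}

The assumptions~(\ref{eq:RS}) give $\kappa(A)=\infty$, by Lemma~\ref{lem:psi}(ii) below, so this contains the monotonicity theorem of Roth and Szekeres.

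Theorem~\ref{thm:monotone} does not decide the boundary case $k=\kappa(A)$, and no criterion depending only on $\kappa(A)$ can. Indeed, let $Q(n)$ be the number of partitions of $n$ into arbitrary distinct parts. If $A$ consists of $1$ and the even numbers, then $q(2n)=q(2n+1)=Q(n)$, so $q$ is non-decreasing. If $1$ is replaced by $3$, then $q(2n+1)=Q(n-1)<q(2n)$ for all large $n$. Both sets have $\kappa(A)=1$. For dense sets, we return to the boundary case in Theorem~\ref{thm:dense}.

\subsection{Ratio limits and the Roth--Szekeres formula}

A theorem of Cassels~\cite{Ca} from 1960 states that $q(n)>0$ for all large $n$ provided that $|A\cap(x,2x]|/\log\log x\to\infty$ and $\sum_{a\in A}\|a\theta\|^2=\infty$ for every $\theta\notin\Z$. We will use the slightly weaker condition
\begin{equation}\label{eq:P}
\prod_{a\in A}|\cos(\pi a\theta)|=0\quad\textrm{for every }\theta\notin\Z.
\end{equation}
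This turns out to play the role for distinct parts that $\gcd(A)=1$ plays in the theorem of Bateman and Erd\H{o}s. Whenever we write $q(n+1)/q(n)\to1$, we include the assertion that $q(n)>0$ for all large $n$.

\begin{thm}\label{thm:ratio}
There is a constant $C$ such that if $V(x)\ge C\log\log x$ for all sufficiently large $x$, then $q(n+1)/q(n)\to1$ if and only if~(\ref{eq:P}) holds. On the other hand, there are a constant $c>0$ and a set $A$ satisfying~(\ref{eq:P}), with $V(x)\ge c\log\log x$ for all sufficiently large $x$, for which $q(n+1)/q(n)\not\to1$.
\end{thm}

So Cassels' hypotheses yield a ratio limit as well as positivity and, for this stronger conclusion, $\log\log x$ is the true threshold. As an example, take $A=\{3^i5^j:i,j\ge0\}$, for which Birch~\cite{Bi} proved that $q(n)>0$ for all large $n$. Here $V(x)=\Omega(\log x)$ and~(\ref{eq:P}) holds, so $q(n+1)/q(n)\to1$. However, taking $\theta=1/3$ shows that $\kappa(A)\le\log2/\log5<1$, so $q$ is not eventually monotone.

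For slightly denser sets, the same condition characterizes when the main term found by Roth and Szekeres is correct.

\begin{thm}\label{thm:formula}
Suppose that $V(x)\ge(\log x)^3$ for all sufficiently large $x$. Given $n$, define positive numbers $t$ and $s$ by
\[
n=\sum_{a\in A}\frac{a}{1+e^{ta}},\qquad s^2=\sum_{a\in A}\frac{a^2e^{ta}}{(1+e^{ta})^2}.
\]
Then $q(n)=(1+o(1))F(e^{-t})e^{tn}/(\sqrt{2\pi}\,s)$ if and only if~(\ref{eq:P}) holds.
\end{thm}

\subsection{Sets of positive density}

When $A$ has positive lower density, only rational frequencies matter. In this case, we can determine for every $k$, the boundary case included, when the full conclusion of Bateman and Erd\H{o}s holds.

\begin{thm}\label{thm:dense}
Let $A$ have positive lower density and let $k\ge0$ be an integer. Then the following are equivalent:
\begin{enumerate}
\item $\Delta^kq(n)>0$ for all sufficiently large $n$ and $\Delta^kq(n+1)/\Delta^kq(n)\to1$.
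\item For every root of unity $\zeta\ne1$, $F(r\zeta)=o((1-r)^kF(r))$ as $r\to1^-$.
\end{enumerate}
\end{thm}

If all differences are considered at once, the criterion becomes a matter of counting. Write $N_d(x)$ for the number of elements of $A\cap[1,x]$ which are not divisible by $d$.

\begin{cor}\label{cor:dense}
Let $A$ have positive lower density. Then every difference of $q$ is eventually positive if and only if
\begin{enumerate}
\item $N_d(x)/\log x\to\infty$ for every odd prime $d$, and
\item for every power of two $d\ge2$, either $N_d(x)/\log x\to\infty$ or infinitely many elements of $A$ are congruent to $d/2$ modulo $d$.
\end{enumerate}
\end{cor}

For instance, suppose that $A$ contains all multiples of $3$ and put $\lambda=\liminf N_3(x)/\log_2x$. For $0<\epsilon<1/2$, we have $2^{-N_3(x)}\le\Psi_x(1/3)\le(1/2+\epsilon)^{N_3(\epsilon x)}$. Theorems~\ref{thm:monotone} and~\ref{thm:dense} then show that $\Delta^kq$ is eventually positive if $k<\lambda$ and negative infinitely often if $k>\lambda$. With repeated parts, $k+1$ non-multiples of $3$ would have been enough.

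\subsection*{Organization of the paper}

Section~\ref{sec:overview} collects some tools, states the two main lemmas and deduces from them the sufficiency of the conditions in Theorems~\ref{thm:monotone}--\ref{thm:formula}. The two lemmas are proved in Sections~\ref{sec:local} and~\ref{sec:split}. Section~\ref{sec:necessary} contains the proofs of necessity and the construction promised in Theorem~\ref{thm:ratio}. Sets of positive density are treated in Section~\ref{sec:dense}.

\subsection*{Notation}

Sums and products indexed by $a$ run over $A$. We write $e(\theta)=e^{2\pi i\theta}$ and $S(x)=\sum_{a\le x}a^2=x^2V(x)$. Given weights $w_a$, we also write $S_w(x)=\sum_{a\le x}w_aa^2$. Partition functions vanish at negative integers, and implied constants may depend on $A$ and on any parameter declared to be fixed.

\section{Overview of the proofs}\label{sec:overview}

\subsection{Basic tools}

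We begin with two elementary properties of $\Psi_x$.

\begin{lem}\label{lem:psi}
\begin{enumerate}
\item As $x\to\infty$, $\Psi_x(\theta)$ decreases to $\prod_a|\cos(\pi a\theta)|$. If~(\ref{eq:P}) holds, then $\Psi_x\to0$ uniformly on $\{\theta:\|\theta\|\ge\theta_0\}$ for each $\theta_0>0$.
\item $\Psi_x(\theta)\le\exp(-\sum_{a\le x/2}\|a\theta\|^2)$.
\end{enumerate}
\end{lem}

\begin{proof}
Interpret the factor corresponding to $a$ as $1$ when $a>x$. Each factor is then at most $1$ and decreases to $|\cos(\pi a\theta)|$, which gives the first assertion. The second follows by Dini's theorem. For (ii), since $|\sin(\pi y)|\ge2\|y\|$, the square of the factor corresponding to $a\le x/2$ is at most $1-3\|a\theta\|^2$.
\end{proof}

In particular, $\kappa(A)>0$ implies~(\ref{eq:P}). Since $A$ may have long gaps, we will not divide it into dyadic intervals. Instead, we start a new block each time the sum of squares doubles.

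\begin{lem}\label{lem:scales}
Let $1\le y_0\le z$ and let $w_a\in[0,1]$ be weights with $S_w(y)\ge3y^2$ for all $y\in[y_0,z]$. Then there are $y_0=x_0<x_1<\dots<x_I\le z$, with $x_i\in A$ for $i\ge1$, such that the numbers $S_i=S_w(x_i)$ satisfy
\[
2S_{i-1}\le S_i\le3S_{i-1}\quad(1\le i\le I)\qquad\textrm{and}\qquad S_I>S_w(z)/2.
\]
Moreover, $x_i\ge2^{i/3}$ for all $i$, and $I\ge\log z$ if $z$ is sufficiently large in terms of $y_0$.
\end{lem}

\begin{proof}
As long as $S_w(z)\ge2S_{i-1}$, let $x_i$ be the least element of $A$ with $S_w(x_i)\ge2S_{i-1}$. Then $S_i\le2S_{i-1}+x_i^2\le2S_{i-1}+S_i/3$, so $S_i\le3S_{i-1}$. The last two assertions follow from $2^i\le S_i\le x_i^3$ and $z^2\le S_w(z)\le2\cdot3^Iy_0^3$.
\end{proof}

We will use the standard model of a random partition with independent parts (see, for example,~\cite{Fr}). Let $p(u)=1/(1+e^u)$. Given $x>0$, let $(\xi_a)_{a\in A}$ be independent $\{0,1\}$-valued random variables with $\E\xi_a=p(a/x)$. For $B\subseteq A$, the sum $X=\sum_{a\in B}a\xi_a$ satisfies
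\[
\Pr(X=m)=\frac{q_B(m)e^{-m/x}}{Z},\qquad\textrm{where }Z=\prod_{a\in B}(1+e^{-a/x}).
\]
We write $\mu$ and $s^2$ for the mean and variance of $X$ and put $\varphi(\theta)=\E e(\theta X)$. Then $|\varphi|=\prod_{a\in B}\psi_a$, where
\begin{equation}\label{eq:factor}
\psi_a(\theta)^2=1-v_a\sin^2(\pi a\theta)=\cos^2(\pi a\theta)+\tanh^2\left(\frac{a}{2x}\right)\sin^2(\pi a\theta)
\end{equation}
and $v_a=4p(a/x)(1-p(a/x))$. Note that $v_a\le1$, that $v_a\ge2/3$ for $a\le x$ and that $4s^2=\sum_{a\in B}v_aa^2$. We will always have $B\supseteq A\cap[1,x]$, so~(\ref{eq:factor}) gives
\begin{equation}\label{eq:phi-bounds}
\psi_a(\theta)\le\exp(-2v_a\|a\theta\|^2)\qquad\textrm{and}\qquad|\varphi(\theta)|\le\Psi_x(\theta).
\end{equation}
When $B=A$, we have $\varphi(\theta)=F(re(\theta))/F(r)$ with $r=e^{-1/x}$.

The next lemma is the usual reduction of a local limit theorem to a tail estimate.

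\begin{lem}\label{lem:inversion}
Fix an integer $k\ge0$ and let $B\subseteq A$ be allowed to depend on $x$. Suppose that, as $x\to\infty$,
\begin{equation}\label{eq:lyapunov}
x=o(s)\qquad\textrm{and}\qquad\sum_{a\in B}a^3p(a/x)=o(s^3),
\end{equation}
and that
\begin{equation}\label{eq:tail}
\lim_{R\to\infty}\limsup_{x\to\infty}\ s\int_{R/s\le|\theta|\le1/2}(1+x|\theta|)^k|\varphi(\theta)|\,d\theta=0.
\end{equation}
Then, uniformly over integers $m$ with $|m-\mu|\le2x$,
\begin{equation}\label{eq:local}
\Delta^kq_B(m)=(1+o(1))\frac{Ze^{m/x}}{\sqrt{2\pi}\,sx^k}.
\end{equation}
\end{lem}

\begin{proof}
By Cauchy's formula,
\[
\Delta^kq_B(m)=\frac{Ze^{m/x}}{x^k}\int_{-1/2}^{1/2}\left(x(1-e^{-1/x}e(\theta))\right)^k\varphi(\theta)e(-m\theta)\,d\theta.
\]
Fix $R$. Since $x=o(s)$, both $x(1-e^{-1/x}e(\theta))$ and $e((\mu-m)\theta)$ tend to $1$ uniformly for $|\theta|\le R/s$. In the same range, Lyapunov's central limit theorem gives $\varphi(\theta)e(-\mu\theta)=\exp(-2\pi^2s^2\theta^2)+o(1)$. Hence, this range contributes $s^{-1}(\int_{-R}^Re^{-2\pi^2u^2}du+o(1))$ to the integral. Elsewhere, we use $x|1-e^{-1/x}e(\theta)|\le1+2\pi x|\theta|$ and~(\ref{eq:tail}). The result follows on letting $R\to\infty$.
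\end{proof}

\subsection{Sufficiency in Theorems~\ref{thm:monotone}--\ref{thm:formula}}

Our first main lemma gives three situations in which~(\ref{eq:local}) holds.

\begin{lem}\label{lem:local}
Suppose that~(\ref{eq:P}) holds. Then~(\ref{eq:local}) holds uniformly for $|m-\mu|\le2x$ in each of the following cases:
\begin{enumerate}
\item $B=A\cap[1,x]$, $k=0$ and $V(y)\ge1500\log\log y$ for all sufficiently large $y$.
\item $B=A\cap[1,x]$, $k<\kappa(A)$ and $V(y)/\log\log y\to\infty$.
\item $B=A$, $k=0$ and $V(y)\ge(\log y)^3$ for all sufficiently large $y$.
\end{enumerate}
\end{lem}

The difficulty in verifying~(\ref{eq:tail}) is that the secondary peaks of $|\varphi|$ may be far higher than $1/s$, so a pointwise bound is not enough. We instead show that, on passing from one block of Lemma~\ref{lem:scales} to the next, each peak is replaced by narrower peaks whose heights sum to at most $1+e^{-\Omega(V(x_i))}$ times its own. There are $O(\log x)$ blocks below $x$, so the product of these factors stays bounded once $V(x)$ exceeds a large multiple of $\log\log x$.

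Case (iii), with $x=1/t$ and $m=n$, is the sufficiency of~(\ref{eq:P}) in Theorem~\ref{thm:formula}. Under the weaker growth hypotheses of the other two theorems, we cannot take $B=A$, since a dense cluster of elements somewhat larger than $x$ may destroy~(\ref{eq:lyapunov}). Our second main lemma shows that initial segments are enough. When $B=A\cap[1,x]$, we write $q_x$, $Z(x)$, $\mu(x)$ and $s(x)$ for $q_B$, $Z$, $\mu$ and $s$.

\begin{lem}\label{lem:split}
Suppose that $V(x)\to\infty$ and fix $y_0$. For every sufficiently large $n$, there is a non-empty finite multiset $\mathcal G$ of pairs $(x,m)\in\R\times\Z$, each with $y_0\le x\le n$ and $|m-\mu(x)|\le x$, such that, for all fixed $k,K\ge0$,
\[
\Delta^kq(n)=\sum_{(x,m)\in\mathcal G}\Delta^kq_x(m)+O(n^{-K}W),\qquad\textrm{where }W=\sum_{(x,m)\in\mathcal G}Z(x)e^{m/x}.
\]
\end{lem}

The idea of adding one part at a time, so that only a window of coefficients has to be estimated for each finite product, goes back at least to the work of Odlyzko and Richmond~\cite{OR} on unimodality. It is a counting version of the familiar way of extending an interval of subset sums~\cite{Gr}. We now see how the two lemmas combine.

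\begin{proof}[Proof of Theorem~\ref{thm:monotone}(i)]
As $\kappa(A)>0$, condition~(\ref{eq:P}) holds. By Lemma~\ref{lem:local}(ii), we may choose $y_0$ so that $\Delta^kq_x(m)\ge Z(x)e^{m/x}/(3s(x)x^k)$ whenever $x\ge y_0$ and $|m-\mu(x)|\le x$. Apply Lemma~\ref{lem:split} with $K=k+2$. Since $s(x)\le x^{3/2}\le n^{3/2}$ for every pair in $\mathcal G$, we obtain
\[
\Delta^kq(n)\ge\left(\tfrac13n^{-k-3/2}-O(n^{-k-2})\right)W>0
\]
for all sufficiently large $n$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:ratio}]
Let $C=1500$ and fix $\epsilon>0$. By Lemma~\ref{lem:local}(i), applied at both $m$ and $m-1$, we may choose $y_0$ so that
\[
q_x(m)\ge\frac{Z(x)e^{m/x}}{3s(x)}\qquad\textrm{and}\qquad|\Delta q_x(m)|\le\epsilon q_x(m)
\]
whenever $x\ge y_0$ and $|m-\mu(x)|\le x$. With $\mathcal G$ as in Lemma~\ref{lem:split}, the sum $H=\sum_{(x,m)\in\mathcal G}q_x(m)$ is at least $n^{-3/2}W/3$. Taking $K=2$ and $k=0,1$ gives $q(n)=(1+o(1))H$ and $|\Delta q(n)|\le(\epsilon+o(1))H$. As $\epsilon$ was arbitrary, $q(n-1)/q(n)\to1$.
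\end{proof}

\section{Local estimates}\label{sec:local}

\subsection{The total mass of the peaks}

The following lemma is the main step towards Lemma~\ref{lem:local}. The bound is best possible up to the constant, as one sees from a neighbourhood of $\theta=0$.

\begin{lem}\label{lem:mass}
For every $y_0\ge16$, there is a constant $C(y_0)$ such that the following holds. If $z\ge y_0$ and the weights $w_a\in[0,1]$ satisfy $S_w(y)\ge1000y^2\log\log y$ for all $y\in[y_0,z]$, then
\[
\int_0^1\exp\Big(-\sum_{a\le z}w_a\|a\theta\|^2\Big)d\theta\le\frac{C(y_0)}{\sqrt{S_w(z)}}.
\]
\end{lem}

\begin{proof}
Let $x_0,\dots,x_I$ and $S_0,\dots,S_I$ be given by Lemma~\ref{lem:scales}. For $1\le i\le I$, put
\[
g_i(\theta)=\sum_{x_{i-1}<a\le x_i}w_a\|a\theta\|^2,\qquad D_i=S_i-S_{i-1},\qquad\delta_i=\frac1{2x_i}.
\]
For $0\le i\le I$, put
\[
M_i=\sup_{c\in\R}\int_\R\exp\Big(-\frac{S_i(\theta-c)^2}{4}-\sum_{l=i+1}^Ig_l(\theta)\Big)d\theta.
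\]
We make two claims, the first of which is used to prove the second.

\medskip
\noindent{\bf Claim 1.} For each $i\ge1$, there is a set $P_i\subset\R$, any two points of which are at least $\delta_i$ apart, such that $e^{-g_i(\theta)}\le\sum_{\rho\in P_i}e^{-D_i(\theta-\rho)^2/4}$ for all $\theta\in\R$.

\medskip
\noindent{\bf Claim 2.} For each $i\ge1$, $M_{i-1}\le(1+2(\log x_i)^{-2})M_i$.

\medskip
Since $x_i\ge2^{i/3}$, the product of the factors in Claim 2 is at most an absolute constant. Therefore, $M_0=O(M_I)$, while $M_I=\sqrt{4\pi/S_I}\le\sqrt{8\pi/S_w(z)}$. Taking $c=0$ shows that the integral in the lemma is at most $e^{S_0/4}M_0$. As $S_0\le y_0^3$, the lemma follows.
\end{proof}

The proof of Claim 1 rests on the observation, familiar from Hal\'asz's work on concentration functions~\cite{Ha}, that if $g_i$ is small at two points, then it is small at their difference.

\begin{proof}[Proof of Claim 1]
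We choose points of $\R/\Z$ one at a time. Call a point available if it is at distance at least $\delta_i$ from all the points chosen so far. While there are available points, choose one which minimizes $g_i$. This is possible by compactness, and the process terminates. Let $P_i$ be the preimage in $\R$ of the set of chosen points.

Given $\theta\in\R$, consider the step at which its image ceased to be available. This gives $\rho\in P_i$ with $|\theta-\rho|<\delta_i$ and $g_i(\rho)\le g_i(\theta)$. For $a\le x_i$, we have $\|a(\theta-\rho)\|=a|\theta-\rho|$. Hence, by the triangle inequality for $\|\cdot\|$ and Minkowski's inequality,
\[
\sqrt{D_i}\,|\theta-\rho|=\sqrt{g_i(\theta-\rho)}\le\sqrt{g_i(\theta)}+\sqrt{g_i(\rho)}\le2\sqrt{g_i(\theta)}.
\]
So the single term corresponding to $\rho$ is at least $e^{-g_i(\theta)}$.
\end{proof}

\begin{proof}[Proof of Claim 2]
Fix $c\in\R$. For each $\rho\in P_i$, completing the square gives
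\[
S_{i-1}(\theta-c)^2+D_i(\theta-\rho)^2=S_i(\theta-c_\rho)^2+\frac{S_{i-1}D_i}{S_i}(c-\rho)^2,
\]
where $c_\rho$ does not depend on $\theta$. As $S_{i-1}\ge S_i/3$ and $D_i\ge S_i/2$, we have $S_{i-1}D_i/S_i\ge S_i/6$. By Claim 1, the integral in the definition of $M_{i-1}$ is therefore at most
\[
M_i\sum_{\rho\in P_i}\exp\left(-S_i(c-\rho)^2/24\right).
\]
List the points of $P_i$ as $\rho_0,\rho_1,\dots$ in order of increasing distance from $c$. The first $m+1$ of them span an interval of length at least $m\delta_i$, so $|c-\rho_m|\ge m/(4x_i)$. Thus, the sum above is at most
\[
\sum_{m\ge0}\exp\left(-\frac{m^2S_i}{384x_i^2}\right)\le\sum_{m\ge0}(\log x_i)^{-2m^2}\le1+2(\log x_i)^{-2},
\]
where we used $S_i\ge1000x_i^2\log\log x_i$ and $x_i\ge16$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:local}}

Recall that it suffices, by Lemma~\ref{lem:inversion}, to check~(\ref{eq:lyapunov}) and~(\ref{eq:tail}) in each of the three cases.

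\begin{proof}[Proof of Lemma~\ref{lem:local}]
Let $z=x$ in cases (i) and (ii) and $z=5x\log x$ in case (iii). In all cases, $s^2\ge x^2V(x)/6$ gives $z=o(s)$, and $\sum_{a\in B,\,a>z}a^3p(a/x)=o(1)$. Hence,
\[
S_v(z)=4s^2-o(1)\qquad\textrm{and}\qquad\sum_{a\in B}a^3p(a/x)\le2zs^2+o(1)=o(s^3).
\]
This proves~(\ref{eq:lyapunov}). Note that we have not yet used~(\ref{eq:P}).

In cases (i) and (iii), let $\eta=1$. In case (ii), fix $\kappa$ with $k<\kappa<\kappa(A)$ and let $\eta=1-k/\kappa$, noting that $|\varphi(\theta)|\le\Psi_x(\theta)=O((1+x|\theta|)^{-\kappa})$ for $|\theta|\le1/2$. In every case, writing $h(\theta)=\sum_{a\le z}v_a\|a\theta\|^2$ and using~(\ref{eq:phi-bounds}), we have
\begin{equation}\label{eq:holder}
(1+x|\theta|)^k|\varphi(\theta)|=O(|\varphi(\theta)|^\eta)=O\left(|\varphi(\theta)|^{\eta/2}e^{-\eta h(\theta)}\right).
\end{equation}

There is $y_0\ge16$, independent of $x$, such that, for all large $x$,
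\begin{equation}\label{eq:weights}
\eta S_v(y)\ge1000y^2\log\log y\qquad\textrm{for all }y\in[y_0,z].
\end{equation}
For $y\le x$, this follows from $S_v(y)\ge\frac23y^2V(y)$. For $x<y\le z$, which only occurs in case (iii), it follows from $S_v(y)/y^2\ge\frac23x^2V(x)/z^2\ge(\log x)/40$. Lemma~\ref{lem:mass} with $w_a=\eta v_a$ now gives $\int_0^1e^{-\eta h(\theta)}d\theta=O(1/s)$. By~(\ref{eq:holder}), condition~(\ref{eq:tail}) will follow if we show that, for each fixed $R$,
\begin{equation}\label{eq:sup}
\limsup_{x\to\infty}\ \sup_{R/s\le|\theta|\le1/2}|\varphi(\theta)|\le e^{-R^2}.
\end{equation}

Fix $y_1\ge y_0$ with $250\log\log y_1\ge R^2$ and write $y=1/(2|\theta|)$. If $y\ge z$, then $h(\theta)=\theta^2S_v(z)\ge R^2$. If $y_1\le y<z$, then~(\ref{eq:weights}) gives $h(\theta)\ge\theta^2S_v(y)\ge250\log\log y\ge R^2$. In both ranges, $|\varphi(\theta)|\le e^{-R^2}$. In the remaining range $y<y_1$, we have $|\varphi(\theta)|\le\Psi_x(\theta)\to0$ uniformly, by Lemma~\ref{lem:psi}(i). This proves~(\ref{eq:sup}) and, with it, the lemma.
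\end{proof}

\section{Reduction to initial segments}\label{sec:split}

In this section, we prove Lemma~\ref{lem:split}. We decide which elements of $A$ to use in decreasing order, stopping as soon as the amount left to be represented reaches the mean associated with the undecided elements.

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Fix $J$ such that $a_J\ge\max(y_0,2)$ and $V(x)\ge4$ for all $x\ge a_J$. The function $\mu(x)=\sum_{a\le x}ap(a/x)$ is non-decreasing and right-continuous, and its only discontinuities are jumps of size $ap(1)<a/3$ at the points $a\in A$. Since $1/4\le p(u)\le1/2$ on $[0,1]$, we also have
\[
x\le xV(x)/4\le\mu(x)\le x^2/2\qquad\textrm{for }x\ge a_J.
\]
Let $T_j=\mu(a_j)$. If $j\ge J$ and $T_j\le m<T_{j+1}$, then there is $x\in[a_j,a_{j+1})$ with
\begin{equation}\label{eq:window}
\mu(x)\le m\le\mu(x)+x\qquad\textrm{and, hence,}\qquad x\le m\le x^2.
\end{equation}
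Indeed, either $\mu$ takes the value $m$ on this interval or we may take $x$ just below $a_{j+1}$.

Let $n$ be large and choose $N$ with $a_N>n$, so that $T_N>n$. We build a binary tree whose nodes are pairs $(j,U)$ with $J\le j\le N$ and $U\subseteq\{a_{j+1},\dots,a_N\}$. The \emph{remainder} of such a node is $m=n-\sum_{a\in U}a$. The root is $(N,\emptyset)$. A node is declared to be a leaf in each of the following three cases: it is \emph{void} if $m<0$, \emph{good} if $m\ge T_j$ and \emph{bad} if $j=J$ and $0\le m<T_J$. Every other node has the two children $(j-1,U)$ and $(j-1,U\cup\{a_j\})$. Since $q_{a_j}(m)=q_{a_{j-1}}(m)+q_{a_{j-1}}(m-a_j)$ for all $m$,
\[
\Delta^kq(n)=\Delta^kq_{a_N}(n)=\sum_{\textrm{leaves }(j,U)}\Delta^kq_{a_j}(m).
\]

Void leaves contribute nothing and each bad leaf contributes at most $2^{k+J}$ in absolute value. The remainder of a good leaf is at most that of its parent, so $T_j\le m<T_{j+1}$. For each good leaf, we choose $x$ as in~(\ref{eq:window}), noting that $q_x=q_{a_j}$, and put $(x,m)$ in $\mathcal G$. The path on which no element is chosen ends at a good leaf, so $\mathcal G$ is non-empty. It remains to show that there are $O(n^{-K}W)$ bad leaves.

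Call a finite set $U\subset A$ \emph{light} if, for every $j\ge J$, the sum of the elements of $U\cap[1,a_j]$ is less than $T_j$. Subsets of light sets are light. Moreover, if $(J,U)$ is a bad leaf, then $U$ is light. For $j\le N$, this is because the sum in question is at most the remainder at level $j$ on the path to the leaf, while, for $j>N$, it is at most $n$. We need the following estimate.

\medskip
\noindent{\bf Claim.} Fix $K'$. If $x$ is sufficiently large, then, for every $m$, the number of light subsets of $A\cap[1,x]$ with sum at most $m$ is at most $x^{-K'}Z(x)e^{m/x}$.

\medskip
Let $(J,U)$ be a bad leaf. The elements of $U$ sum to more than $n-T_J\ge n/2$, so the largest of them, say $b$, is at least $\sqrt{n/2}$. Starting from the root, follow the path which chooses exactly the elements of $U\setminus\{b\}$, until it reaches a leaf. This agrees with the path to $(J,U)$ until $b$ is omitted, after which all remainders are at least $b>T_J$. It therefore ends at a good leaf $(j,U')$ with remainder $m\ge b$. By~(\ref{eq:window}), the associated value of $x$ is at least $(n/2)^{1/4}$. Furthermore,
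\[
U=\{b\}\cup U'\cup(U\cap[1,a_j]),
\]
where the last set is a light subset of $A\cap[1,x]$ with sum at most $m$. Given the good leaf, there are at most $n$ choices for $b$ and, by the claim, at most $(n/2)^{-K'/4}Z(x)e^{m/x}$ choices for $U\cap[1,a_j]$. Summing over good leaves, we see that the number of bad leaves is at most $n(n/2)^{-K'/4}W$. Taking $K'=4K+4$ completes the proof.
\end{proof}

\begin{proof}[Proof of the claim]
In the random model with parameter $x$, each subset of $A\cap[1,x]$ with sum at most $m$ is equal to $\{a\le x:\xi_a=1\}$ with probability at least $e^{-m/x}/Z(x)$. It is therefore enough to show that this random set is light with probability at most $x^{-K'}$.

Apply Lemma~\ref{lem:scales} to the interval $[a_J,x/2]$ with all weights equal to $1$, so that $I\ge\log(x/2)$. For $1\le i\le I$, let $X_i=\sum_{a\le x_i}a\xi_a$. Since $p'(u)\le-1/6$ on $[0,1]$,
\[
\E X_i-\mu(x_i)=\sum_{a\le x_i}a\big(p(a/x)-p(a/x_i)\big)\ge\frac{S_i}{6}\left(\frac1{x_i}-\frac1x\right)\ge\frac{S_i}{12x_i}.
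\]
If the random set is light, then $X_i<\mu(x_i)$ for every $i$, so
\[
Y:=\sum_{i=1}^I\frac{\E X_i-X_i}{\sqrt{S_i}}\ge\frac1{12}\sum_{i=1}^I\sqrt{V(x_i)}=:\omega I.
\]
As $x_i\ge2^{i/3}$ and $V$ tends to infinity, $\omega\to\infty$ with $x$.

For $a\le x_I$, let $i(a)$ be the least $i\ge1$ with $a\le x_i$. Then $Y=\sum_{a\le x_I}c_a(\E\xi_a-\xi_a)$, where
\[
c_a=a\sum_{i=i(a)}^IS_i^{-1/2}\le4aS_{i(a)}^{-1/2},
\]
since $S_i\ge2S_{i-1}$. Grouping the elements according to $i(a)$ gives $\sum_ac_a^2\le16I$. Hoeffding's inequality~\cite{Ho} says that $\Pr(Y\ge u)\le\exp(-2u^2/\sum_ac_a^2)$ for $u\ge0$. The random set is thus light with probability at most $\exp(-\omega^2I/8)$, which is less than $x^{-K'}$ for large $x$.
\end{proof}

\section{Necessity and sharpness}\label{sec:necessary}

\subsection{Proof of Theorem~\ref{thm:monotone}(ii)}

We use the fact that a power series with non-negative coefficients attains its maximum modulus on the positive real axis.

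\begin{proof}[Proof of Theorem~\ref{thm:monotone}(ii)]
Suppose that $\Delta^kq(n)\ge0$ for all large $n$. We must show that $\kappa(A)\ge k$.

In Lemma~\ref{lem:scales} with all weights equal to $1$, the interval $(x_{i-1},x_i]$ contains at least $V(x_i)/2$ elements of $A$. Hence, $|A\cap[1,y]|/\log y\to\infty$. Let $G(z)=(1-z)^kF(z)$ and $r=e^{-1/y}$. As $F(r)\ge(1+1/e)^{|A\cap[1,y]|}$, we have $G(r)\to\infty$ with $y$. Only finitely many coefficients of $G$ are negative, so $|G(re(\theta))|\le2G(r)$ for all $\theta$ once $y$ is large. Using $|1-re(\theta)|\ge\|\theta\|$ and $1-r\le1/y$, we deduce that
\begin{equation}\label{eq:nec}
\frac{|F(re(\theta))|}{F(r)}\le2(y\|\theta\|)^{-k}.
\end{equation}

Now take $y=x/(3\log x)$ and write $\tau(a)=\tanh(a/(2y))\ge1-2e^{-a/y}$. By~(\ref{eq:factor}), the left-hand side of~(\ref{eq:nec}) is the product over $a\in A$ of $(\cos^2(\pi a\theta)+\tau(a)^2\sin^2(\pi a\theta))^{1/2}$. For $a\le x$, concavity gives $\tau(a)\ge\tau(x)a/x$, so this factor is at least $\tau(x)$ times the corresponding factor of $\Psi_x(\theta)$. For $a>x$, it is at least $\tau(a)$. Since $e^{-x/y}=x^{-3}$, we have $\tau(x)^x\prod_{a>x}\tau(a)\ge1/2$ for large $x$. Thus, writing $u=x\|\theta\|$,
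\[
\Psi_x(\theta)\le4(3\log x)^ku^{-k}.
\]

Fix $\kappa\in[0,k)$. If $u\ge(3\log x)^{k/(k-\kappa)}$, this gives $\Psi_x(\theta)\le4u^{-\kappa}$. The same bound is trivial if $u\le1$. In the remaining range, $y'=1/(2\|\theta\|)$ lies in $[\sqrt x,x/2]$, so Lemma~\ref{lem:psi}(ii) gives
\[
\Psi_x(\theta)\le\exp\left(-\|\theta\|^2S(y')\right)=\exp(-V(y')/4).
\]
By the growth hypothesis, this is eventually smaller than any fixed power of $1/\log x$ and, in particular, smaller than $u^{-\kappa}$. Bounded values of $x$ only affect the implied constant, so $\kappa(A)\ge\kappa$. As $\kappa<k$ was arbitrary, $\kappa(A)\ge k$.
\end{proof}

\subsection{Proof of necessity in Theorems~\ref{thm:ratio}--\ref{thm:dense}}

All three statements follow from one observation, which needs no growth hypothesis.

\begin{lem}\label{lem:abel}
Let $k\ge0$. If $\Delta^kq(n)>0$ for all sufficiently large $n$ and $\Delta^kq(n+1)/\Delta^kq(n)\to1$, then $F(re(\theta))=o((1-r)^kF(r))$ as $r\to1^-$, for every fixed $\theta\notin\Z$.
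\end{lem}

\begin{proof}
The coefficients of $G(z)=(1-z)^kF(z)$ are eventually positive integers, so $G(r)\to\infty$. As $\Delta^{k+1}q(n)=o(\Delta^kq(n))$, it follows that
\[
|1-re(\theta)|^{k+1}|F(re(\theta))|\le\sum_n|\Delta^{k+1}q(n)|r^n=o(G(r)).
\]
Since $|1-re(\theta)|$ is bounded away from $0$, we are done.
\end{proof}

This is the implication (i)$\Rightarrow$(ii) in Theorem~\ref{thm:dense}. By~(\ref{eq:factor}), $|F(re(\theta))|/F(r)\ge\prod_a|\cos(\pi a\theta)|$, so the case $k=0$ also shows that $q(n+1)/q(n)\to1$ implies~(\ref{eq:P}), as required for Theorem~\ref{thm:ratio}.

For Theorem~\ref{thm:formula}, it now suffices to check that the asymptotic formula implies $q(n+1)/q(n)\to1$. Regard $t$ and $s$ as functions of a real variable $n$. Then $dn/dt=-s^2$, and so
\[
\frac{d}{dn}\left(\log F(e^{-t})+tn\right)=t,\qquad\left|\frac{d}{dn}\log s\right|\le\frac1{2s^4}\sum_aa^3p(ta).
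\]
Both quantities tend to $0$, the second by~(\ref{eq:lyapunov}), which we verified without using~(\ref{eq:P}). Hence, the ratio of consecutive values of the main term tends to $1$.

\subsection{Proof of sharpness in Theorem~\ref{thm:ratio}}

We construct a set consisting of multiples of $3$ together with a very sparse sequence of further elements $b_l$, whose purpose is to make~(\ref{eq:P}) hold. The multiples of $3$ will be sparse enough that the ternary digits of a random subset sum are slightly biased. By aggregating these biases, in the spirit of Kakutani's theorem on product measures~\cite{Ka}, one can read off from the sum which of the $b_l$ were used. They therefore fail to hide the divisibility by $3$.

Let $l_0$ be a sufficiently large absolute constant, and write $N_l=2^l$ and $M_l=\lfloor l/10\rfloor$. For $l\ge l_0$ and $N_l\le j<N_{l+1}$, let
\[
C_j=\{3^j+i3^{N_{l-1}}:0\le i<M_l\}\subset[3^j,1.1\cdot3^j]\qquad\textrm{and}\qquad b_l=\frac{3^{N_{l+1}}-1}{2}.
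\]
Let $A$ consist of all the $b_l$ and the elements of all the $C_j$. For large $x$, the interval $[x/4,x]$ contains one of the sets $C_j$, so $V(x)\ge(\log\log x)/200$.

To check~(\ref{eq:P}), suppose that the product is non-zero at $\theta$, so that $\|a\theta\|\to0$ along $A$. Since $3^j\in A$ for large $j$ and $\|3y\|=3\|y\|$ whenever $\|y\|\le1/6$, we must have $3^j\theta\in\Z$ for large $j$. But then $\|\theta\|=\|2b_l\theta\|$ for large $l$. This tends to $0$, so $\theta\in\Z$.

Consider the random model with $B=A$ and let $r=e^{-1/x}$. If $q(n+1)/q(n)\to1$, then
\[
\sum_n|\Pr(X=n)-\Pr(X+1=n)|\le\frac1{F(r)}\sum_n|\Delta q(n)|r^n+(1-r)\to0
\]
as $x\to\infty$. The next lemma shows that this is not the case, completing the proof of Theorem~\ref{thm:ratio}.

\begin{lem}
For every $x>0$, there is $E\subseteq\Z$ with $\Pr(X\in E)\ge2/3$ and $\Pr(X+1\in E)\le1/3$.
\end{lem}

\begin{proof}
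Write $X=X_0+\sum_{l\ge l_0}\eta_lb_l$, where $\eta_l=\xi_{b_l}$, noting that $3\mid X_0$. Let $K_h=\sum_{a\in C_h}\xi_a$. For $l\ge l_0$, put $L=\lfloor\sqrt{N_l}\rfloor$ and $J_l=\{N_l+L,N_l+2L,\dots,N_l+L^2\}$. For $j\in J_l$, define
\[
Y_j=\sum_{h=j-L}^{j-1}K_h3^{h-j}.
\]
These random variables are independent and only involve indices $h\in[N_l,N_{l+1})$. By~(\ref{eq:factor}),
\[
|\E e(Y_j)|\ge\prod_{u\ge1}\cos(\pi/3^u)^{M_l}\ge3^{-M_l}\ge N_l^{-1/6}.
\]
Choose complex numbers $\gamma_j$ of modulus $1$ with $\gamma_j\E e(Y_j)>0$, and let $\mathcal E_l$ be the event that
\[
\frac1L\,\mathrm{Re}\sum_{j\in J_l}\gamma_je(Y_j)\ge\frac12N_l^{-1/6}.
\]
By Chebyshev's inequality, $\mathcal E_l$ fails with probability at most $4N_l^{1/3}/L=O(2^{-l/6})$. As $l_0$ is large, all the $\mathcal E_l$ hold simultaneously with probability at least $5/6$.

Suppose that $y=X_0+\sum_{l_0\le l'\le l}\eta_{l'}b_{l'}+\nu$ with $\nu\in\{0,1\}$. We claim that, for $j\in J_l$,
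\begin{equation}\label{eq:digits}
y/3^j\equiv Y_j+\eta_l/2+O(N_l^23^{-L})\pmod 1,
\end{equation}
with an absolute implied constant. Indeed, the elements of $C_h$ with $h\ge N_{l+2}$ are divisible by $3^{N_{l+1}}$ and so by $3^j$. Each of the at most $4N_lM_{l+1}$ elements of the earlier sets $C_h$ differs from $3^h$ by at most $M_{l+1}3^{N_l}\le M_{l+1}3^{j-L}$, so we may replace it by $3^h$. After this, the terms with $h\ge j$ are divisible by $3^j$, those with $j-L\le h<j$ give $Y_j$ and those with $h<j-L$ contribute at most $M_l3^{-L}$. Finally, $\nu+\sum_{l'<l}b_{l'}\le3^{j-L}$ and $b_l/3^j\equiv1/2-3^{-j}/2\pmod1$. This proves~(\ref{eq:digits}). It follows that if $\mathcal E_l$ holds, then
\[
R_l(y):=\frac1L\,\mathrm{Re}\sum_{j\in J_l}\gamma_je(y/3^j)
\]
is positive when $\eta_l=0$ and negative when $\eta_l=1$.

Choose $l_1\ge l_0$ so that, with probability at least $5/6$, $\eta_l=0$ for all $l>l_1$. Define $D:\Z\to\Z$ as follows. Starting from an integer $y$, consider $l=l_1,l_1-1,\dots,l_0$ in turn, subtracting $b_l$ from the current integer whenever $R_l$ is negative there, and let $D(y)$ be the final result. By downward induction on $l$, with probability at least $2/3$ we have both $D(X)=X_0$ and $D(X+1)=X_0+1$. We may therefore take $E=\{y\in\Z:3\mid D(y)\}$.
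\end{proof}

\section{Sets of positive density}\label{sec:dense}

Throughout this section, we fix $\alpha>0$ such that $|A\cap[1,x]|\ge\alpha x$ for all large $x$. In particular, $V(x)=\Omega(x)$. We first locate the peaks of $\Psi_x$ by a standard application of Dirichlet's approximation theorem.

\begin{lem}\label{lem:major}
Fix $K$. If $x$ is sufficiently large and $\Psi_x(\theta)\ge x^{-K}$, then $\theta=b/d+\beta$, where $\gcd(b,d)=1$, $1\le d\le2/\alpha$ and $|\beta|\le x^{-7/5}$. Moreover,
\[
\sum_{a\le x/2,\ d\mid a}\|a\theta\|^2\ge cx^3\beta^2,
\]
where $c>0$ depends only on $\alpha$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:psi}(ii), $\sum_{a\le x/2}\|a\theta\|^2\le K\log x$. Write $\theta=b/d+\beta$ with $\gcd(b,d)=1$, $d\le x$ and $|\beta|\le1/(dx)$. For $a\le x/2$, we have $|a\beta|\le1/(2d)$, so $\|a\theta\|\ge\|ab/d\|/2$. With $\epsilon=\alpha/20$, all but $O(\log x)$ elements of $A\cap[1,x/2]$ therefore satisfy $\|ab/d\|\le\epsilon$. The number of positive integers up to $x/2$ with this property is at most
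\[
\left(\frac{x}{2d}+1\right)(2\epsilon d+1)\le\frac x{2d}+3\epsilon x+1,
\]
so $d\le2/\alpha$. Each $a\le x/2$ not divisible by $d$ has $\|a\theta\|\ge1/(2d)$, so there are $O(\log x)$ such elements in $A$. Thus, at least $\alpha x/3$ elements of $A\cap[1,x/2]$ are divisible by $d$, and each of these has $\|a\theta\|=a|\beta|$. This gives the last assertion, which in turn gives $\beta^2=O(x^{-3}\log x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
By Lemma~\ref{lem:abel}, it remains to prove that (ii) implies (i). We use the random model with $B=A$, in which (ii) says that $\varphi(b/d)=o(x^{-k})$ for every fixed fraction $b/d\notin\Z$. Given $n$, choose $x$ so that $\mu=n$. Then (i) follows from~(\ref{eq:local}) at $m=n$ and $m=n+1$, so we need only check the hypotheses of Lemma~\ref{lem:inversion}. As $s^2=\Theta(x^3)$ and $\sum_aa^3p(a/x)=O(x^4)$, condition~(\ref{eq:lyapunov}) holds.

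The points with $\Psi_x(\theta)<x^{-k-2}$ contribute $O(x^{-2})=o(1/s)$ to the integral in~(\ref{eq:tail}). Every other point has the form $\theta=b/d+\beta$ described in Lemma~\ref{lem:major}. By~(\ref{eq:phi-bounds}),
\begin{equation}\label{eq:multiples}
\prod_{a\le x/2,\ d\mid a}\psi_a(\theta)\le\exp(-cx^3\beta^2).
\end{equation}
If $d=1$, then $\theta=\beta$ and $x|\theta|\le1$. These points therefore contribute $O(s^{-1}\int_R^\infty e^{-c'u^2}du)$ for some constant $c'>0$, which is acceptable.

Suppose now that $d>1$. We compare the remaining factors with their values at $b/d$. Write $\tau=\tanh(a/(2x))\ge a/(a+2x)$. By~(\ref{eq:factor}), $\psi_a(\theta)^2\ge2\tau|\sin(\pi a\theta)\cos(\pi a\theta)|$, so
\[
\left|\frac{d}{d\theta}\log\psi_a(\theta)\right|=\frac{\pi av_a|\sin(\pi a\theta)\cos(\pi a\theta)|}{\psi_a(\theta)^2}\le\frac\pi2(a+2x)v_a.
\]
For $a\le x^{11/10}$, it follows that $\log\psi_a(\theta)=\log\psi_a(b/d)+O(x^{-3/10}v_a)$. If also $d\nmid a$, then $-\log\psi_a(b/d)\ge2v_a/d^2$. Hence, with $\gamma=x^{-1/4}$, we have $\psi_a(\theta)\le\psi_a(b/d)^{1-\gamma}$ for all such $a$ when $x$ is large.

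We have $\psi_a(b/d)=1$ when $d\mid a$, while the product of $\psi_a(b/d)$ over $a>x^{11/10}$ is at least $1/2$. Combining these facts with~(\ref{eq:multiples}) gives
\[
|\varphi(\theta)|\le(2|\varphi(b/d)|)^{1-\gamma}\exp(-cx^3\beta^2)=o(x^{-k})\exp(-cx^3\beta^2),
\]
where we used that $x^{k\gamma}\to1$. There are only boundedly many fractions $b/d$ to consider, so integrating over $\beta$ shows that these points contribute $o(x^{-3/2})=o(1/s)$. This verifies~(\ref{eq:tail}).
\end{proof}

We finish by translating this criterion into congruence conditions.

\begin{proof}[Proof of Corollary~\ref{cor:dense}]
Suppose that (i) and (ii) hold and let $b/d$ be a reduced fraction with $d\ge2$. By Theorem~\ref{thm:dense} and~(\ref{eq:phi-bounds}), it suffices to show that $\Psi_x(b/d)=O(x^{-K})$ for every fixed $K$. If $N_d(x)/\log x\to\infty$, this follows from the bound $\Psi_x(b/d)\le\exp(-N_d(x/2)/d^2)$ given by Lemma~\ref{lem:psi}(ii). By (i), this covers every $d$ with an odd prime factor. By (ii), in all remaining cases $d$ is a power of two and infinitely many $a\in A$ are congruent to $d/2$ modulo $d$. Each of these contributes a factor $a/x$ to $\Psi_x(b/d)$ once $x\ge a$, which again gives the required bound.

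Conversely, suppose that every difference of $q$ is eventually positive, so that $\kappa(A)=\infty$ by Theorem~\ref{thm:monotone}. Let $d$ be either an odd prime or a power of two for which only finitely many elements of $A$ are congruent to $d/2$. These finitely many elements, if there are any, each contribute a factor at least $1/x$ to $\Psi_x(1/d)$. Every other element not divisible by $d$ contributes a factor at least $\sin(\pi/(2d))$. Hence,
\[
\Psi_x(1/d)\ge x^{-O(1)}\sin(\pi/(2d))^{N_d(x)}.
\]
Since the left-hand side is $O(x^{-K})$ for every $K$, we conclude that $N_d(x)/\log x\to\infty$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{BE} P.~T.~Bateman and P.~Erd\H{o}s, Monotonicity of partition functions, \textit{Mathematika} \textbf{3} (1956), 1--14.

\bibitem{Bi} B.~J.~Birch, Note on a problem of Erd\H{o}s, \textit{Proc. Cambridge Philos. Soc.} \textbf{55} (1959), 370--373.

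\bibitem{Ca} J.~W.~S.~Cassels, On the representation of integers as the sums of distinct summands taken from a fixed set, \textit{Acta Sci. Math. (Szeged)} \textbf{21} (1960), 111--124.

\bibitem{Fr} B.~Fristedt, The structure of random partitions of large integers, \textit{Trans. Amer. Math. Soc.} \textbf{337} (1993), 703--735.

\bibitem{Gr} R.~L.~Graham, Complete sequences of polynomial values, \textit{Duke Math. J.} \textbf{31} (1964), 275--285.

\bibitem{Ha} G.~Hal\'asz, Estimates for the concentration function of combinatorial number theory and probability, \textit{Period. Math. Hungar.} \textbf{8} (1977), 197--211.

\bibitem{Ho} W.~Hoeffding, Probability inequalities for sums of bounded random variables, \textit{J. Amer. Statist. Assoc.} \textbf{58} (1963), 13--30.

\bibitem{Ka} S.~Kakutani, On equivalence of infinite product measures, \textit{Ann. of Math.} \textbf{49} (1948), 214--224.

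\bibitem{OR} A.~M.~Odlyzko and L.~B.~Richmond, On the unimodality of some partition polynomials, \textit{European J. Combin.} \textbf{3} (1982), 69--84.

\bibitem{RS} K.~F.~Roth and G.~Szekeres, Some asymptotic formulae in the theory of partitions, \textit{Quart. J. Math.} \textbf{5} (1954), 241--259.

\end{thebibliography}
\end{document}
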